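\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Finite automata, classical or quantum, simulate exactly\\ the Newton-positive functions of a loaded die}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel and Peres (2005) determined which functions a finite automaton can simulate from a coin of unknown bias, but their extension to dice was refuted by Paes Leme and Schneider (2026). We identify the correct class of functions for dice, and we prove that it does not grow when the automaton is quantum and is not required to halt.
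\end{abstract}

\section{Introduction}\label{sec:intro}

In a 2005 paper, Mossel and Peres~\cite{MP05} studied the following problem. A finite automaton watches independent rolls of a $k$-sided die whose distribution~$p$ is unknown. For which functions~$f$ can it produce one roll of a die whose distribution is exactly~$f(p)$? Versions of the problem differ in three respects:
\begin{enumerate}
\item The input may be a coin ($k=2$) or a die with $k\ge3$ sides.
\item The memory may be classical or quantum.
\item The automaton may have to halt and announce its output. More generously, it may run forever, with $f(p)$ defined as the long-run average distribution of its current output.
\end{enumerate}
For coins, Mossel and Peres proved that a halting deterministic automaton can simulate $f:(0,1)\to(0,1)$ precisely when $f$ is rational over~$\Q$. They also stated that every rational map between open simplices can be simulated~\cite[Theorem~2.9 and its corollary]{MP05}; see~\cite{MLNW22} for later constructions with dice. That statement stood for two decades, until Paes Leme and Schneider~\cite{PS26} found a rational function of three variables that can be simulated with unbounded memory but not by a finite automaton. This reopened the problem for dice.

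There is good reason to think that quantum automata might simulate more. Aaronson and Drucker~\cite{AD11} showed that one qubit can detect a change of~$\varepsilon$ in a coin's bias, for any~$\varepsilon$ fixed in advance, whereas a classical automaton needs $\Omega(1/\varepsilon)$ states~\cite{HC70}. So one might hope for a single quantum automaton that takes its~$\varepsilon$ from a rare third side of the die and simulates, say, a coin of bias
\begin{equation}\label{eq:example}
\frac{p_3^2}{(p_1-p_2)^2+2p_3^2}.
\end{equation}
The general restrictions known for quantum automata are that the acceptance probability is rational~\cite{AD11} and, by a theorem of O'Donnell and Kindler~\cite{OK16}, continuous in the bias. Neither property excludes~\eqref{eq:example}.

We settle all of these versions of the problem. Here is an informal statement; the exact one is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:informal}
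A finite automaton can simulate $f$ if and only if $f$ is rational and, when $f$ is written in lowest terms as $(A_1:\dots:A_s)$, the part of each~$A_j$ lying on any face of its Newton polytope is strictly positive at all positive arguments. The criterion is the same for probabilistic and quantum automata, whether or not they must halt. Deterministic automata simulate those~$f$ that in addition have rational coefficients.
\end{theorem}

We have not seen the criterion stated even for classical automata, but in that case it follows quickly from the Markov chain tree theorem~\cite{LR86} and a theorem of Handelman~\cite{Han85}. The real work is the quantum case, where there are no trees to count. Our starting point is the key idea of~\cite{OK16}: the fixed-point structure of a mixture of channels depends on which channels occur in it, and not on their weights. We apply this idea once at every time scale of the automaton.

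\section{Classical and quantum automata reading a die}\label{sec:defs}

Let $\Delta_k=\{p\in\R_{>0}^k:\sum_i p_i=1\}$ be the open simplex, with $k\ge2$. The input to each of our automata is an infinite sequence of independent samples from some $p\in\Delta_k$.

A \emph{deterministic automaton} has finitely many states, a start state, and a transition function for each side $i\in[k]$. Among its states are $s$ absorbing \emph{output states}. It \emph{simulates} $f:\Delta_k\to\Delta_s$ if, for all $p$ and~$j$, it reaches the $j$th output state with probability~$f_j(p)$. A \emph{probabilistic automaton} is defined in the same way, with a real stochastic matrix in place of each transition function.

A \emph{quantum automaton} consists of a finite-dimensional Hilbert space~$\mathcal H$, an initial density operator~$\rho_0$, channels (completely positive trace-preserving maps) $\Phi_1,\dots,\Phi_k$, and a measurement $E_1,\dots,E_s\succeq0$ with $\sum_jE_j=\one$. The entries may be arbitrary complex numbers. On seeing side~$i$ the automaton applies~$\Phi_i$, so each roll acts as the channel $\Phi_p=\sum_ip_i\Phi_i$. Its \emph{limiting output} is
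\[
f_j(p)=\tr\bigl(E_j\,\Phi_p^\infty(\rho_0)\bigr),\qquad\text{where}\quad
\Phi_p^\infty=\lim_{T\to\infty}\frac1T\sum_{n=1}^T\Phi_p^n .
\]
The limit always exists~\cite[Prop.~6.3]{Wol12}. Halting is the special case in which the outputs are absorbing. In particular, a probabilistic automaton that simulates~$f$ is a quantum automaton with diagonal states and limiting output~$f$.

\paragraph{Newton-positive polynomials.}
Let $A=\sum_m A_mx^m$ be a nonzero real polynomial in $x_1,\dots,x_k$, and let $w\in\Z^k$. The \emph{initial form} $\ini_wA$ is the sum of those nonzero terms of~$A$ that minimize $\langle w,m\rangle$. If the minimum is~$\mu$, then
\begin{equation}\label{eq:init}
A(t^{w_1}x_1,\dots,t^{w_k}x_k)=t^\mu\,\ini_wA(x)+O(t^{\mu+1}).
\end{equation}
There is one initial form for each face of the Newton polytope of~$A$, and $\ini_0A=A$.

\begin{definition}
A nonzero polynomial is \emph{Newton-positive} if each of its initial forms is strictly positive on~$\R_{>0}^k$.
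\end{definition}

A nonzero polynomial with nonnegative coefficients is Newton-positive. So is any initial form of a Newton-positive polynomial, because a face of a face is a face. We also need the following.

\begin{fact}\label{fact:factor}
If $AB$ is Newton-positive, then so is $A$ or $-A$.
\end{fact}
\begin{proof}
Since $\ini_w(AB)=\ini_wA\cdot\ini_wB$, no initial form of~$A$ vanishes anywhere on $\R^k_{>0}$. In particular $A$ has constant sign there, and by~\eqref{eq:init} its initial forms have that sign too.
\end{proof}

\paragraph{Reduced forms.}
Suppose $f:\Delta_k\to\Delta_s$ is rational. Homogenizing by means of $\sum_ip_i=1$, we can write $f_j=A_j/(A_1+\dots+A_s)$, where the~$A_j$ are homogeneous polynomials of equal degree with no nonconstant common factor. This \emph{reduced form} is unique up to a scalar. It can be taken over~$\Q$ if $f$ is rational over~$\Q$. We call $f$ \emph{Newton-positive} if it has a reduced form in which every~$A_j$ is Newton-positive. By Fact~\ref{fact:factor}, it suffices to exhibit Newton-positive homogeneous polynomials of equal degree with $f_j=A_j/\sum_lA_l$, since their common factor can then be divided out.

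Our main result is the following.

\begin{theorem}\label{thm:main}
For a function $f:\Delta_k\to\Delta_s$, the following are equivalent.
\begin{enumerate}
\item[(a)] A probabilistic automaton simulates $f$.
\item[(b)] The function $f$ is the limiting output of a quantum automaton.
\item[(c)] The function $f$ is rational and Newton-positive.
\item[(d)] We have $f_j=C_j/(C_1+\dots+C_s)$ for nonzero homogeneous polynomials $C_j$ of equal degree with nonnegative coefficients.
\end{enumerate}
A deterministic automaton simulates $f$ if and only if (c) holds and $f$ is rational over~$\Q$. Finally, each coordinate of the limiting output of any quantum automaton is either identically zero or everywhere positive.
\end{theorem}

Condition~(c) involves finitely many polynomial inequalities, so for~$f$ over~$\Q$ it is decidable by Tarski's algorithm. When $k=2$ it asks only that each~$A_j$ be positive on $\R^2_{>0}$, which agrees with the theorem of~\cite{MP05} for coins. The coin~\eqref{eq:example} has reduced form $\bigl(x_3^2:(x_1-x_2)^2+x_3^2\bigr)$. The second entry has the initial form $(x_1-x_2)^2$, so no quantum automaton produces this coin.

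The theorem also makes the continuity theorem of~\cite{OK16} uniform up to the boundary of the simplex.

\begin{corollary}\label{cor:harnack}
For each quantum automaton there is an $N$ such that its limiting output satisfies
\[
f_j(p)\le\Bigl(\max_i\frac{p_i}{q_i}\cdot\max_i\frac{q_i}{p_i}\Bigr)^Nf_j(q)\qquad\text{for all }p,q\in\Delta_k\text{ and all }j.
\]
\end{corollary}
\begin{proof}
Merge the outcomes with $f_j\equiv0$ into another outcome, and apply~(d). A homogeneous polynomial~$C$ of degree~$N$ with nonnegative coefficients satisfies $C(p)\le(\max_ip_i/q_i)^NC(q)$. Use this for the numerator, and use it with $p$ and~$q$ exchanged for the denominator.
\end{proof}

For classical chains, such bounds are well known and $N$ can be bounded by the number of states~\cite{HC70,LR86,OC93}. The qubit automata of~\cite{AD11} show that here $N$ cannot be bounded in terms of $\dim\mathcal H$. Nevertheless, the orders of magnitude of rare events are determined by combinatorial data, as they are in the classical theory of Freidlin and Wentzell~\cite{FW84}.

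\begin{corollary}\label{cor:span}
Let two quantum automata have the same initial state and measurement. Suppose that, for each~$i$, the Kraus operators of their channels $\Phi_i$ and~$\widehat\Phi_i$ span the same space. Then there is a constant $K$ such that their limiting outputs satisfy $\widehat f_j/K\le f_j\le K\widehat f_j$ on all of~$\Delta_k$.
\end{corollary}
\begin{proof}
The Choi matrices of $\Phi_i$ and $\widehat\Phi_i$ have the same range. Hence, for small $c>0$, the maps $\Theta_i=(1+c)\Phi_i-c\widehat\Phi_i$ and $\widehat\Theta_i=(1+c)\widehat\Phi_i-c\Phi_i$ are channels. With $\eta=\frac{1+c}{1+2c}$ we have $\Phi_i=\eta\Theta_i+(1-\eta)\widehat\Theta_i$ and $\widehat\Phi_i=(1-\eta)\Theta_i+\eta\widehat\Theta_i$. Apply Corollary~\ref{cor:harnack} to the automaton with these $2k$ channels, at the points $(\eta p,(1-\eta)p)$ and $((1-\eta)p,\eta p)$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

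We first dispose of the easy implications in Theorem~\ref{thm:main}. We then reduce the hard one, (b)$\Rightarrow$(c), to a statement about determinants. The implication (a)$\Rightarrow$(b) was noted above.

For (c)$\Rightarrow$(d) we use the following result, in the place where~\cite{MP05} used P\'olya's theorem.

\begin{theorem}[Handelman~\cite{Han85}; see also~\cite{DT01}]\label{thm:handelman}
If $A$ is Newton-positive, then there is a nonzero polynomial~$H$ with nonnegative coefficients such that $HA$ has nonnegative coefficients.
\end{theorem}

If $A$ is homogeneous, we may replace~$H$ by one of its nonzero homogeneous components. If $A$ is also defined over~$\Q$, we may take~$H$ over~$\Q$. Indeed, the valid multipliers of a given degree whose coefficients sum to~$1$ form a nonempty rational polyhedron. Now choose a multiplier~$H_j$ for each~$A_j$ in the reduced form of~$f$. The polynomials $C_j=H_1\cdots H_sA_j$ satisfy~(d).

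For (d)$\Rightarrow$(a) we use the block simulation of~\cite{MP05}. Let $C_j=\sum_mC_{j,m}x^m$ have degree~$N$. We may assume $N\ge1$, after multiplying by $\sum_ix_i$. In each round, roll the die $N$ times and let $m$ be the vector of counts. For each~$j$, output~$j$ with probability $\varepsilon C_{j,m}/\binom Nm$, where $\varepsilon>0$ is a small rational number and $\binom Nm$ is the multinomial coefficient. With the remaining probability, start a new round. One round outputs~$j$ with probability $\varepsilon C_j(p)$, so this automaton simulates~$f$.

If the $C_j$ are defined over~$\Q$, the automaton can be made deterministic. It obtains fair bits from the event ``side~$1$ came up'' by von Neumann's trick, and rational probabilities from fair bits by rejection sampling. Conversely, a function simulated by a deterministic automaton is rational over~$\Q$, by Cramer's rule~\cite[Section~2]{MP05}.

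What remains is (b)$\Rightarrow$(c), together with the last sentence of Theorem~\ref{thm:main}. The only property of channels that we need is that they do not increase the trace norm. By a \emph{contraction} we mean a linear map of operator norm at most~$1$, and $I$ denotes the identity map. Our main technical result is this.

\begin{theorem}\label{thm:det}
Let $Q_1,\dots,Q_k$ be contractions on a finite-dimensional real normed space~$V$. Then the polynomial
\[
D(x)=\det\Bigl(\sum_{i=1}^kx_i(I-Q_i)\Bigr)
\]
is either identically zero or Newton-positive.
\end{theorem}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:det}]
Fix a quantum automaton. Let $V$ be the space of Hermitian operators on~$\mathcal H$ with the trace norm, and put $L(x)=\sum_ix_i(I-\Phi_i)$. For $p\in\Delta_k$ and $\lambda>0$, define the density operator
\[
\sigma_\lambda=\lambda\bigl(\lambda I+L(p)\bigr)^{-1}(\rho_0)=\frac{\lambda}{1+\lambda}\sum_{n\ge0}(1+\lambda)^{-n}\,\Phi_p^n(\rho_0).
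\]
Ces\`aro convergence implies Abel convergence, so $\sigma_\lambda\to\Phi_p^\infty(\rho_0)$ as $\lambda\downarrow0$.

The map $T_j(X)=\tr((\one-E_j)X)\,\rho_0$ is a contraction on~$V$. By Theorem~\ref{thm:det}, the homogeneous polynomial
\[
D_j(\lambda,x)=\det\bigl(\lambda(I-T_j)+L(x)\bigr)
\]
in $k+1$ variables is zero or Newton-positive. Since $T_j$ has rank at most one, the matrix determinant lemma gives
\[
D_j(\lambda,p)=\det(\lambda I+L(p))\cdot\bigl(1-\tr((\one-E_j)\sigma_\lambda)\bigr)=\det(\lambda I+L(p))\cdot\tr(E_j\sigma_\lambda).
\]
Summing over~$j$ shows that $\sum_lD_l(\lambda,p)=\det(\lambda I+L(p))\ne0$. Thus $\tr(E_j\sigma_\lambda)=D_j/\sum_lD_l$.

Let $\lambda^r$ be the lowest power of~$\lambda$ that occurs in any of the~$D_l$, and let $A_j(x)$ be the coefficient of~$\lambda^r$ in~$D_j$. Either $A_j=0$, or $\lambda^rA_j$ is an initial form of~$D_j$. In the latter case $A_j$ is Newton-positive and homogeneous of degree $\dim V-r$. This case occurs for at least one~$j$, so $\sum_lA_l(p)>0$. Letting $\lambda\downarrow0$ gives $f_j(p)=A_j(p)/\sum_lA_l(p)$ for every $p\in\Delta_k$. Hence each~$f_j$ is identically zero or everywhere positive. If $f$ maps into~$\Delta_s$, then no~$A_j$ is zero, and (c) holds.
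\end{proof}

\subsection{Intuition for Theorem~\ref{thm:det}}

Suppose first that the $Q_i$ are nonnegative substochastic matrices. Then the matrix-tree theorem writes~$D$ as a weighted count of rooted spanning forests. All its coefficients are nonnegative, and we are done. This fails for general contractions. If $Q_1$ and~$Q_2$ rotate the plane by angles $\varphi$ and~$-\varphi$, then
\[
D(x)=4\sin^2(\varphi/2)\,\bigl(x_1^2-2x_1x_2\cos\varphi+x_2^2\bigr).
\]
For each fixed $\varphi\in(0,\pi)$ this is Newton-positive, but only barely so when $\varphi$ is small. Small rotations are the resource used in~\cite{AD11}. What we must show is that a fixed automaton cannot manufacture ever smaller rotations out of ever rarer sides.

O'Donnell and Kindler~\cite{OK16} proved that the fixed space of a mixture of given channels has the same dimension for all positive weights. That dimension is the order of vanishing of $\det(\lambda I+L(p))$ at $\lambda=0$. So their theorem says that one particular initial form of this determinant has no positive zeros. Theorem~\ref{thm:det} makes the same claim about every initial form.

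A general initial form describes a regime in which side~$i$ has probability of order~$t^{w_i}$, with $t\to0$. The most frequent sides quickly drive the state into the fixed space of their mixture. The rarer sides then induce a slower process on that smaller space, and we can recurse. Such hierarchies of time scales are familiar for classical Markov chains~\cite{FW84,CWSC83}. Two things have to be checked here:
\begin{itemize}
\item The slower process is again a positive mixture of finitely many contractions that do not depend on~$t$.
\item Perturbing the weights of the frequent sides cannot disturb the slower process, even when the perturbation is far larger than the weights of the rare sides.
\end{itemize}
The second point is where the idea of~\cite{OK16} enters.

Formal power series are a convenient way to organize the recursion.

\begin{definition}
For $a\in\R[[t]]$, let $\val a$ be the exponent of its lowest-order term, with $\val0=\infty$. Call $a$ \emph{positive} if it is nonzero and that term has a positive coefficient. Write $a\sim b$ if $a$ and~$b$ have the same lowest-order term, or are both zero.
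\end{definition}

\begin{theorem}\label{thm:series}
Let $Q_1,\dots,Q_k$, with $k\ge0$, be contractions on a finite-dimensional real normed space~$V$. Let $a_i,b_i\in\R[[t]]$ be positive, with $a_i\sim b_i$ for each~$i$. Then
\[
\det\Bigl(\sum_ia_i(I-Q_i)\Bigr)\sim\det\Bigl(\sum_ib_i(I-Q_i)\Bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}, given Theorem~\ref{thm:series}]
Assume $D\ne0$. For $x\in\R^k_{>0}$, every eigenvalue of $\sum_ix_i(I-Q_i)$ has nonnegative real part, and the nonreal ones come in conjugate pairs. So $D(x)\ge0$. By~\eqref{eq:init}, all initial forms of~$D$ are nonnegative on~$\R^k_{>0}$, and we need only show that they have no zeros there.

Suppose that $\ini_wD(p)=0$ for some $p\in\R^k_{>0}$. As $D$ is homogeneous, we may add a constant to all the~$w_i$ and assume $w_i\ge0$. Let $\mu$ be the exponent in~\eqref{eq:init}. Choose $y\in\R^k$ such that $\ini_wD(p+ty)$ is a nonzero polynomial in~$t$, and let $m$ be its valuation. Fix an integer $K>m$, and set
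\[
a_i=t^{Kw_i}p_i,\qquad b_i=t^{Kw_i}(p_i+ty_i).
\]
These series are positive, and $a_i\sim b_i$. But~\eqref{eq:init} gives $\val D(a)\ge K\mu+K$ and $\val D(b)=K\mu+m$. This contradicts Theorem~\ref{thm:series}.
\end{proof}

\section{The final step: proof of Theorem~\ref{thm:series}}\label{sec:last}

We begin with a single time scale. Let $(Q_i)_{i\in F}$ be a nonempty finite family of contractions on~$V$, none equal to~$I$. Let $c_i>0$ satisfy $\sum_{i\in F}c_i=\frac12$, and put
\begin{equation}\label{eq:Q}
Q=\tfrac12I+\sum_{i\in F}c_iQ_i .
\end{equation}
Let $G_n$ be the set of products of at most~$n$ of these~$Q_i$, including the empty product~$I$, and let $G=\bigcup_nG_n$. Expanding the $n$th power of~\eqref{eq:Q} gives
\begin{equation}\label{eq:expand}
Q^n=\sum_{g\in G_n}\gamma_{n,g}\,g,\qquad\text{with all }\gamma_{n,g}>0\text{ and }\sum_g\gamma_{n,g}=1.
\end{equation}

The map $Q$ is the average of~$I$ and a contraction, so each of its eigenvalues is~$1$ or has modulus less than~$1$. Its powers are bounded, so the eigenvalue~$1$ is semisimple. Therefore $Q^n$ converges geometrically to a projection~$P$ onto $U=\ker(I-Q)$. This $P$ is a contraction, $PQ=QP=P$, and $I-Q$ is invertible on $\ker P$.

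The next lemma is the form in which we use the idea of~\cite{OK16}. It says that, as seen through~$P$, every product of the~$Q_i$ acts trivially, whatever the weights~$c_i$ were.

\begin{lemma}\label{lem:trivial}
We have $PgP=P$ for every $g\in G$. Moreover, $U\ne V$.
\end{lemma}
\begin{proof}
We use the standard fact that the identity is an extreme contraction. To see it, suppose that the identity on a finite-dimensional normed space is a convex combination of contractions, with positive weights. Each of these contractions must fix every extreme point of the unit ball. The extreme points span the space, so each contraction is the identity.

By~\eqref{eq:expand}, $P=PQ^nP=\sum_{g\in G_n}\gamma_{n,g}PgP$. Restricting to~$U$ and using the fact shows that $PgP$ is the identity on~$U$, which is the first claim. If $U=V$, then $Q=I$, and the same fact applied to~\eqref{eq:Q} gives $Q_i=I$, contrary to assumption.
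\end{proof}

We also need an expansion of the resolvent of~$Q$ in which every coefficient is positive.

\begin{lemma}\label{lem:resolvent}
There is an integer $J$ such that every element of~$G$ is an affine combination of elements of~$G_J$, and such that, for an indeterminate~$\tau$,
\begin{equation}\label{eq:resolvent}
(I-Q+\tau I)^{-1}=\tau^{-1}P+\sum_{g\in G_J}\beta_g(\tau)\,(g-P)
\end{equation}
for some series $\beta_g\in\R[[\tau]]$ with $\beta_g(0)>0$.
\end{lemma}
\begin{proof}
Since $V$ is finite-dimensional, some $G_{J_0}$ has the same affine hull as~$G$. Then the space $\mathcal E=\operatorname{span}\{g-P:g\in G\}$ is spanned by the $g-P$ with $g\in G_{J_0}$. By~\eqref{eq:expand}, it contains every $Q^n-P$.

Let $Z=\sum_{n\ge0}(Q^n-P)$. Then $ZP=0$ and $Z(I-Q)=I-P$, so
\[
(I-Q+\tau I)^{-1}=\tau^{-1}P+\sum_{m\ge0}(-\tau)^mZ^{m+1}.
\]
The span of the operators $Q^n-P$ contains~$Z$. It is closed under multiplication, because $(Q^n-P)(Q^{n'}-P)=Q^{n+n'}-P$. Hence $Z^{m+1}\in\mathcal E$ for all $m\ge0$. So it suffices to write~$Z$ as a combination of the $g-P$, for $g\in G_J$ and some $J\ge J_0$, with strictly positive coefficients.

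By~\eqref{eq:expand}, the partial sum $\sum_{n\le J}(Q^n-P)$ is such a combination. Moreover, the coefficient of each $g\in G_{J_0}$ in it is at least~$\gamma_{J_0,g}$, a bound that does not depend on~$J$. The tail $\sum_{n>J}(Q^n-P)$ lies in~$\mathcal E$ and tends to~$0$. It is therefore a combination of the $g-P$ with $g\in G_{J_0}$, whose coefficients can be chosen to tend to~$0$ as $J\to\infty$. For large~$J$, adding the tail leaves all coefficients positive.
\end{proof}

With these two lemmas we can carry out the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:series}]
We use induction on $\dim V$. If $\dim V=0$, both determinants equal~$1$. Otherwise, discard every index with $Q_i=I$. If no index is left, both determinants are~$0$.

Dividing all the $a_i$ and~$b_i$ by one positive monomial rescales the two determinants equally. So we may assume that $\min_i\val a_i=0$, and that the constant terms $c_i=a_i(0)=b_i(0)$ sum to~$\frac12$. Call the index~$i$ \emph{fast} if $c_i>0$, and \emph{slow} otherwise. Let $F$ be the set of fast indices, and take $Q,P,U,G,J,\beta_g$ as above. Note that $\sum_ic_i(I-Q_i)=I-Q$, and that all these objects are the same for~$a$ as for~$b$.

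\medskip\noindent\emph{Step 1: eliminating the fast time scale.}
Let $\alpha_1,\dots,\alpha_k$ be indeterminates. We work over the fraction field of $\R[[\alpha_1,\dots,\alpha_k]]$. Put
\[
\tau=\sum_i\alpha_i,\qquad M=\sum_i\alpha_iQ_i,\qquad
L=\sum_i(c_i+\alpha_i)(I-Q_i)=(I-Q+\tau I)-M.
\]
Also put
\[
\Gamma=\sum_{g\in G_J}\beta_g(\tau)\,g,\qquad
\beta=\sum_{g\in G_J}\beta_g(\tau),\qquad
\theta=\tau^{-1}-\beta,
\]
and
\[
Y=M(I-\Gamma M)^{-1}=\sum_{n\ge1}M(\Gamma M)^{n-1}.
\]
Equation~\eqref{eq:resolvent} says that $(I-Q+\tau I)^{-1}=\Gamma+\theta P$. Therefore
\begin{equation}\label{eq:factor}
(I-Q+\tau I)^{-1}L=I-\Gamma M-\theta PM=(I-\theta PY)(I-\Gamma M).
\end{equation}

Let $u=\dim U$. Then $\det(I-Q+\tau I)=\tau^u\delta(\tau)$, where $\delta$ is a polynomial with $\delta(0)\ne0$. The map $I-\theta PY$ preserves~$U$ and induces the identity on~$V/U$. So its determinant is $\theta^u\det S$, where
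\[
S=(\theta^{-1}I-PY)\big|_U .
\]
Taking determinants in~\eqref{eq:factor} now gives
\begin{equation}\label{eq:reduce}
\det L=\delta(\tau)\,(1-\tau\beta)^u\,\det(I-\Gamma M)\cdot\det S .
\end{equation}
Since $\theta^{-1}=\sum_{n\ge1}\tau^n\beta^{n-1}$, every factor in~\eqref{eq:reduce} is a power series in the~$\alpha_i$. We may therefore substitute $\alpha_i=a_i-c_i$, or $\alpha_i=b_i-c_i$, as these series have no constant term. Let $S_a$ and~$S_b$ be the resulting values of~$S$. Under either substitution, the factor in front of $\det S$ has the same nonzero constant term~$\delta(0)$. So it is enough to prove that $\det S_a\sim\det S_b$.

\medskip\noindent\emph{Step 2: writing $S$ as a mixture.}
A \emph{path} of length $n\ge1$ is a sequence $\pi=(g_0,i_1,g_1,\dots,i_n,g_n)$ with all $g_l\in G_J$ and all $i_l$ among the indices. To it we attach a contraction on~$U$ and a weight:
\[
R_\pi=P\,g_0\,Q_{i_1}\,g_1\cdots Q_{i_n}\,g_n\big|_U,\qquad
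\omega_\pi=\gamma_{J,g_0}\,\gamma_{J,g_n}\prod_{l=1}^{n-1}\beta_{g_l}(\tau)\prod_{l=1}^n\alpha_{i_l}.
\]
We have $PY|_U=PQ^JYQ^J|_U$, because $PQ=P$ and $Q$ fixes~$U$. Expanding both copies of~$Q^J$ by~\eqref{eq:expand} gives $PY|_U=\sum_\pi\omega_\pi R_\pi$. The weights of the paths of length~$n$ add up to $\tau^n\beta^{n-1}$, so $\sum_\pi\omega_\pi=\theta^{-1}$.

Let $a_\pi$ and~$b_\pi$ be the values of~$\omega_\pi$ under the two substitutions. We have shown that
\begin{equation}\label{eq:paths}
S_a=\sum_\pi a_\pi(I-R_\pi),\qquad S_b=\sum_\pi b_\pi(I-R_\pi).
\end{equation}
There are finitely many paths of each length~$n$, and their weights have valuation at least~$n$. So these sums converge as formal power series.

Call a path \emph{slow} if all its indices are slow. For a slow index, the two substitutions are just $\alpha_i=a_i$ and $\alpha_i=b_i$. Also $\beta_g(0)>0$ and $\gamma_{J,g}>0$. Hence, for a slow path~$\pi$, the series $a_\pi$ and~$b_\pi$ are positive and $a_\pi\sim b_\pi$. Their common valuation is $v(\pi)=\sum_l\val a_{i_l}$.

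\medskip\noindent\emph{Step 3: absorbing all but finitely many slow paths, and all other paths.}
By finite-dimensionality, there is a $K$ such that the operators $I-R_\pi$ for slow paths with $v(\pi)\le K$ span the same space as those for all slow paths. Let $\Pi$ be the finite set of slow paths with $v(\pi)\le K$. We claim that for every path $\pi\notin\Pi$ there are real numbers $\kappa(\pi,\pi')$ with
\begin{equation}\label{eq:absorb}
I-R_\pi=\sum_{\pi'\in\Pi}\kappa(\pi,\pi')\,(I-R_{\pi'}),
\end{equation}
where $\kappa(\pi,\pi')\ne0$ only if $v(\pi')<\min(\val a_\pi,\val b_\pi)$.

For slow~$\pi$ this is the choice of~$K$. So suppose that $\pi$ contains a fast index. Let $j_1,\dots,j_r$ be its slow indices, in order, and let $v_0=\sum_l\val a_{j_l}$. Under either substitution, a fast index contributes a factor of valuation at least~$1$ to the weight. Thus $\val a_\pi$ and $\val b_\pi$ both exceed~$v_0$. Grouping the remaining factors of~$R_\pi$, we can write
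\[
R_\pi=P\,h_0\,Q_{j_1}\,h_1\cdots Q_{j_r}\,h_r\big|_U\qquad\text{with }h_0,\dots,h_r\in G.
\]
If $r=0$, then $R_\pi=I$ by Lemma~\ref{lem:trivial}, and~\eqref{eq:absorb} holds with $\kappa=0$.

If $r\ge1$, use Lemma~\ref{lem:resolvent} to write each~$h_l$ as an affine combination of elements of~$G_J$. This expresses $I-R_\pi$ as a linear combination of operators $I-R_{\pi'}$, where each~$\pi'$ is a slow path with indices $j_1,\dots,j_r$ and so has $v(\pi')=v_0$. If $v_0\le K$, these paths lie in~$\Pi$. If $v_0>K$, we express them in turn through~$\Pi$, whose paths all have valuation at most $K<v_0$. This proves the claim.

Substituting~\eqref{eq:absorb} into~\eqref{eq:paths}, with the same~$\kappa$ for~$a$ and for~$b$, gives
\[
S_a=\sum_{\pi'\in\Pi}a'_{\pi'}(I-R_{\pi'}),\qquad\text{where}\quad
a'_{\pi'}=a_{\pi'}+\sum_{\pi\notin\Pi}\kappa(\pi,\pi')\,a_\pi,
\]
and likewise for~$S_b$. Every term added to~$a_{\pi'}$ has valuation greater than~$v(\pi')$, and the same holds for~$b_{\pi'}$. Hence
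\[
a'_{\pi'}\sim a_{\pi'}\sim b_{\pi'}\sim b'_{\pi'},
\]
and these series are positive. The $R_{\pi'}$ are finitely many contractions on~$U$, and $\dim U<\dim V$ by Lemma~\ref{lem:trivial}. The induction hypothesis gives $\det S_a\sim\det S_b$, which completes the proof.
\end{proof}

\end{document}
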